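\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Geometric syzygies of elliptic secant varieties]
{Geometric syzygies of elliptic secant varieties by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Graf v.~Bothmer and Hulek
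that geometric syzygies span the linear strand of an elliptic normal curve, of
its secant varieties, and of a bielliptic canonical curve.
\end{abstract}

\maketitle

\section{Introduction}

A factorisation of the hyperplane bundle of a projective variety gives a matrix
of linear forms of rank one along the variety. The minors of this matrix, and
the relations among them, contribute to the minimal free resolution of the
variety and of its secant varieties. These contributions, which go back to Green
and Lazarsfeld \cite[Appendix]{G1}, are called \emph{geometric syzygies}. One
would like to know how much of the resolution they account for.

\begin{question}
For which varieties is every linear syzygy a sum of geometric ones?
\end{question}

For the quadrics through a canonical curve this is Green's theorem on quadrics
of rank four \cite{G3}. The higher syzygies of general canonical curves are
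treated by Kemeny \cite{K2}. Graf v.~Bothmer and Hulek \cite{BH} showed that all
linear syzygies of the secant variety $\Sec_{d-1}$ of an elliptic normal curve of
degree $n$ are sums of syzygies of scrolls, for $2\le d\le n/2$. The case $d=2$
is the curve itself, and from it they deduced the case of bielliptic canonical
curves. The resolution of $\Sec_{d-1}$ was also found by Fisher \cite{Fi}, who
classified the determinantal presentations of the ideal, and its shape is now
covered by more general results \cite{ENP,CK}. For the spanning statement with
arbitrary $d$ and in every step of the resolution, the only earlier proof we know
is that of \cite{BH}. It first determines the whole resolution and shows that
$\Sec_{d-1}$ is normal and arithmetically Gorenstein. It then applies duality and
hypercohomology to a family of Eagon--Northcott complexes over the Jacobian.

In this paper we prove the same theorem using only the Koszul complex and
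Riemann--Roch on the curve. We write a syzygy as a section
$F(x_1,\dots,x_d;y_1,\dots,y_p)$ depending on $d+p$ points of the curve. The
scrolls provide such sections in the form of products of determinants. Given a
point $a$, we subtract these from $F$ until it vanishes at $y_p=a$, and then
until it also vanishes at $x_d=a$. What is left is a syzygy for the embedding of
degree $n-1$. The argument needs no Betti numbers, no information on the
singularities of $\Sec_{d-1}$, and no exactness statement for the
Eagon--Northcott complex. It shows in addition that any $p+3$ of the scrolls are
enough to span the $p$-th syzygies. For bielliptic curves a dimension count
replaces the appeal to \cite{G3} made in \cite{BH}.

The tools have a history. Syzygies were studied on products and Hilbert schemes
of points by Green \cite{G2} and Voisin \cite{Vo}, and this was done for secant
varieties in \cite{ENP,CKP}. Agostini and Park \cite{AP} study minors from this
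point of view, and Sidman and Vermeire \cite{SV} write down determinantal Koszul
cycles for secant varieties. The substitution $y_p=a$ is the projection of
syzygies of Ehbauer \cite{Eh} and Aprodu \cite{Ap}, which Kemeny \cite{K1} used
to show that certain extremal syzygies come from a scroll. Closest to our
induction is the work of Choe and Kwak \cite{CK}. Following Ciliberto and Russo
\cite{CR}, they combine projection from a point with projection from a tangent
space, and bound the Betti numbers of secant varieties in this way (for elliptic
curves compare also \cite{Fi}). Our contribution is the observation that the
syzygies of scrolls lift explicitly along both projections, and that this alone
proves the theorem.

Section \ref{s-notation} fixes conventions. In Sections \ref{s-strands} and
\ref{s-geometric} we express linear and geometric syzygies as sections on
products of the curve. The induction is carried out in Section \ref{s-main}, and
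Section \ref{s-bielliptic} contains the application to bielliptic curves.

\section{Notation}\label{s-notation}

We work over $\CC$. Let $E$ be an elliptic curve, $L$ a line bundle of degree $n$
on $E$, and $V=H^0(L)$. For $n\ge3$ the sections of $L$ embed $E$ in $\PP^{n-1}$
as an elliptic normal curve. We write $\Sec_k$ for the closure of the union of
the linear spaces spanned by $k$ points of $E$, so that $\Sec_1=E$. By
Riemann--Roch a line bundle of degree $k\ge1$ on $E$ has $k$ independent
sections, and it has no base points if $k\ge 2$. For an effective divisor $R$ we
regard $H^0(L(-R))$ as a subspace of $H^0(L)$, and likewise for other line
bundles.

A tensor $F\in V^{\otimes m}$ is a section of $L^{\boxtimes m}$ on $E^m$, and we
write it as $F(z_1,\dots,z_m)$. To substitute a point $a$ for a variable we
trivialise the fibre of $L$ at $a$, so that $a$ becomes a functional on $V$. The
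choice only affects a nonzero constant. These functionals span $V^*$. Therefore
$F$ lies in $H^0(L(-R))^{\otimes m}$ if and only if it vanishes on $R$ in each
variable, for all values of the remaining variables.

We identify $\Sym^mV$ and $\Lambda^mV$ with the symmetric and the alternating
tensors. A symmetric tensor $F$ corresponds to the polynomial
$\xi\mapsto F(\xi,\dots,\xi)$ on $V^*$, and $w_1\wedge\dots\wedge w_m$
corresponds to
\[
  [w_1,\dots,w_m](z_1,\dots,z_m):=\det\bigl(w_i(z_j)\bigr).
\]
The same bracket will be used for sections of any line bundle.

\section{Linear strands}\label{s-strands}

Let $X$ be a subscheme of the projective space with coordinate ring $\Sym V$.
Let $d$ be its \emph{postulation}, that is, the least degree of a nonzero form in
its homogeneous ideal $I_X$. The space of $p$-th \emph{linear syzygies} of $X$ is
$K_p(X):=\Tor_p(I_X,\CC)_{p+d}$. These spaces are the terms of the minimal degree
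linear strand of the resolution of $I_X$. Since $(I_X)_{d-1}=0$, computing $\Tor$
with the Koszul complex gives
\begin{equation}\label{e-koszul}
  K_p(X)=\ker\bigl(\delta\colon (I_X)_d\otimes\Lambda^pV
         \to\Sym^{d+1}V\otimes\Lambda^{p-1}V\bigr),
\end{equation}
where
\[
  \delta(f\otimes w_1\wedge\dots\wedge w_p)=\sum_{j=1}^p(-1)^{j-1}
  fw_j\otimes w_1\wedge\dots\wedge\widehat{w_j}\wedge\dots\wedge w_p .
\]
In particular $K_0(X)=(I_X)_d$. If $X'\supset X$ has the same postulation, the
induced map $K_p(X')\to K_p(X)$ is the inclusion of kernels.

For secant varieties we now rewrite \eqref{e-koszul} in terms of points of $E$.
The following definition applies to every line bundle $L$, very ample or not.

\begin{defn}\label{d-K}
For $d\ge1$ and $p\ge0$ let $K_{p,d}(L)\subset V^{\otimes(d+p)}$ be the space of
all $F(x_1,\dots,x_d;y_1,\dots,y_p)$ such that
\begin{enumerate}
\item[(a)] $F$ is symmetric in the $x_i$ and alternating in the $y_j$;
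\item[(b)] $F$ vanishes whenever two of the $x_i$ coincide;
\item[(c)] if $p\ge1$, then
\[
  \sum_{i=0}^dF(x_0,\dots,\widehat{x_i},\dots,x_d;\,x_i,y_2,\dots,y_p)=0 .
\]
\end{enumerate}
\end{defn}

These conditions can be tested at points outside a given effective divisor $R$.
Hence
\begin{equation}\label{e-sub}
  K_{p,d}(L(-R))=K_{p,d}(L)\cap H^0(L(-R))^{\otimes(d+p)} .
\end{equation}

\begin{lem}\label{l-dictionary}
Let $n\ge3$ and $d\ge2$, and let $I$ be the ideal of $\Sec_{d-1}$. Then $I_e=0$
for $e<d$, and the kernel of $\delta$ on $I_d\otimes\Lambda^pV$ is $K_{p,d}(L)$.
\end{lem}

\begin{proof}
Let $f$ be a form of degree $e$, with symmetric tensor $F$. For points
$a_1,\dots,a_{d-1}$ of $E$ we have
\[
  f\Bigl(\sum_i\lambda_ia_i\Bigr)=\sum_{i_1,\dots,i_e}
  \lambda_{i_1}\cdots\lambda_{i_e}F(a_{i_1},\dots,a_{i_e}).
\]
Comparing coefficients, we see that $f\in I$ if and only if $F$ vanishes on all
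$e$-tuples with at most $d-1$ distinct entries. For $e<d$ this says $F=0$, and
for $e=d$ it is condition (b). So (a) and (b) describe $I_d\otimes\Lambda^pV$. In
terms of tensors, $\delta$ symmetrises the variable $y_1$ with the $x_i$. The sum
in (c) is thus $(d+1)\,\delta F$.
\end{proof}

The three conditions force some further zeros.

\begin{lem}\label{l-zeros}
Every $F\in K_{p,d}(L)$ vanishes along the diagonals $x_i=y_j$, and it vanishes
to order at least two along the diagonals $x_i=x_j$, $i\ne j$.
\end{lem}

\begin{proof}
Put $x_0=x_1$ in (c). The terms with $i\ge2$ are zero by (b), which leaves
$2F(x_1,\dots,x_d;x_1,y_2,\dots,y_p)=0$. Together with (a) this is the first
claim. For the second, use the same local coordinate and trivialisation of $L$
for $x_i$ and $x_j$. By (b) we have $F=(x_i-x_j)G$ locally. By (a) the function
$G$ changes sign when $x_i$ and $x_j$ are exchanged, so it vanishes for
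$x_i=x_j$.
\end{proof}

\begin{lem}\label{l-vanishing}
If $d\ge2$ and $p>n-2d$, then $K_{p,d}(L)=0$.
\end{lem}

\begin{proof}
Let $F\in K_{p,d}(L)$. Fix pairwise distinct points $x_3,\dots,x_d,y_1,\dots,y_p$
and put
\[
  R=2x_3+\dots+2x_d+y_1+\dots+y_p,\qquad U=H^0(L(-R)).
\]
By Lemma \ref{l-zeros}, as a tensor in $x_1,x_2$ the section $F$ is a quadratic
form $q\in\Sym^2U$. It restricts to zero on $E$ by (b). Now
$\deg L(-R)=n-2d+4-p\le3$. If $\dim U\le2$, then $q$ is a product of two linear
forms, and one of them must be zero. Otherwise $U$ embeds $E$ as a plane cubic,
which lies on no conic. In both cases $q=0$. So $F$ vanishes on a dense subset of
$E^{d+p}$.
\end{proof}

\section{Geometric syzygies}\label{s-geometric}

Consider a smooth curve embedded by the sections of a line bundle $M\otimes N$.
Bases $(u_i)$ of $H^0(N)$ and $(v_j)$ of $H^0(M)$ give a matrix of linear forms
$(u_iv_j)$. It has rank at most one on the curve, hence rank at most $d-1$ on the
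span of any $d-1$ of its points. The scheme $X_M$ defined by its $d\times d$
minors therefore contains the secant variety $\Sec_{d-1}$ of the curve. We use
the terminology of \cite{BH}.

\begin{defn}
Suppose that $\Sec_{d-1}$ has postulation $d$. A linear syzygy of $\Sec_{d-1}$ is
\emph{geometric} if it lies in $K_p(X_M)$ for some $X_M$ of postulation $d$. It
is \emph{scrollar} if $M$ can be chosen with $h^0(M)=d$.
\end{defn}

We return to the elliptic curve $E$ and write down some scrollar syzygies.

\begin{defn}
Let $M$ be a line bundle of degree $d\ge1$ on $E$, and let $N=L\otimes M^{-1}$.
Given sections $u_1,\dots,u_{d+p}$ of $N$, a basis $v_1,\dots,v_d$ of $H^0(M)$
and a section $s$ of $M$, we set
\begin{multline*}
  \Phi(u_1,\dots,u_{d+p};v_1,\dots,v_d;s)\\
  :=[u_1,\dots,u_{d+p}](x,y)\cdot[v_1,\dots,v_d](x)\cdot s(y_1)\cdots s(y_p),
\end{multline*}
where $x=(x_1,\dots,x_d)$ and $y=(y_1,\dots,y_p)$. We call these elements of
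$V^{\otimes(d+p)}$ \emph{elementary}.
\end{defn}

\begin{lem}\label{l-cycle}
Elementary tensors belong to $K_{p,d}(L)$.
\end{lem}

\begin{proof}
Conditions (a) and (b) hold because both brackets are alternating. In the $i$-th
term of (c), move $x_i$ back to its place among $x_0,\dots,x_d$ in the first
bracket. This costs a sign $(-1)^{d-i}$. After removing the common factor
$[u_1,\dots,u_{d+p}](x_0,\dots,x_d,y_2,\dots,y_p)\,s(y_2)\cdots s(y_p)$, the sum
becomes
\[
  \sum_{i=0}^d(-1)^{d-i}[v_1,\dots,v_d](x_0,\dots,\widehat{x_i},\dots,x_d)\,s(x_i).
\]
This is the expansion of $[v_1,\dots,v_d,s](x_0,\dots,x_d)$ along its last row.
It is zero because $s$ is a linear combination of the $v_j$.
\end{proof}

\begin{lem}\label{l-scrollar}
Let $2\le d\le n/2$. Then $\Sec_{d-1}$ has postulation $d$, we have
$K_p(\Sec_{d-1})=K_{p,d}(L)$, and the elementary tensors are scrollar syzygies.
\end{lem}

\begin{proof}
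Multiplying out the two determinants shows that the symmetric tensor
$[u_1,\dots,u_d](x)\,[v_1,\dots,v_d](x)$ corresponds to the polynomial
\[
  \sum_{\sigma,\tau\in\mathfrak S_d}\operatorname{sgn}(\sigma\tau)
  \prod_{j=1}^d(u_{\sigma(j)}v_{\tau(j)})=d!\,\det(u_iv_j)\in\Sym^dV .
\]
The tensor is nonzero if the $u_i$ are independent, which is possible as
$h^0(N)=n-d\ge d$. With Lemma \ref{l-dictionary} this shows that $X_M$ and
$\Sec_{d-1}$ have postulation $d$ and that $K_p(\Sec_{d-1})=K_{p,d}(L)$.

For arbitrary $p$, Laplace expansion along the first $d$ columns gives
\[
  \Phi=\sum_{|A|=d}\pm\,[u_i:i\in A](x)\,[v_1,\dots,v_d](x)
       \cdot[u_is:i\notin A](y).
\]
So $\Phi\in(I_{X_M})_d\otimes\Lambda^pV$. By Lemma \ref{l-cycle} we have
$\delta\Phi=0$, that is, $\Phi\in K_p(X_M)$.
\end{proof}

\section{The geometric syzygy conjecture for
\texorpdfstring{$\Sec_{d-1}$}{the secant varieties}}\label{s-main}

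We can now run the induction. It includes the case $d=1$, which serves as its
starting point.

\begin{prop}\label{p-main}
Let $L$ be a line bundle of degree $n$ on $E$, let $d\ge1$ and let
$0\le p\le n-2d$. Then $K_{p,d}(L)$ is spanned by elementary tensors.
\end{prop}

\begin{proof}
First let $d=1$. Condition (c) says that $F$ changes sign when $x_1$ and $y_1$
are exchanged, so $K_{p,1}(L)=\Lambda^{p+1}V$. Choose points $b_1,\dots,b_n$ of
$E$ that form a basis of $V^*$, and let $e_1,\dots,e_n$ be the dual basis. Since
$p+1<n$, each basis vector $[e_{i_0},\dots,e_{i_p}]$ of $\Lambda^{p+1}V$ omits
some index $k$, and then all its entries vanish at $b_k$. Let $v$ be a nonzero
section of $M=\sO_E(b_k)$ and write $e_{i_j}=u_jv$. Then
$[e_{i_0},\dots,e_{i_p}]=\Phi(u_0,\dots,u_p;v;v)$ is elementary.

Now let $d\ge2$, and assume the proposition for all line bundles of degree less
than $n$. Fix a point $a\in E$. If $M$ has degree $d$, then $M$ and
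$N=L\otimes M^{-1}$ both have degree at least two. So for every such $M$ we can
choose
\[
  u\in H^0(N),\quad v\in H^0(M)\qquad\text{with}\qquad u(a)\ne0,\quad v(a)\ne0 .
\]
Let $F\in K_{p,d}(L)$. We reduce $F$ to zero by subtracting linear combinations
of elementary tensors. By Lemma \ref{l-cycle} we stay in $K_{p,d}(L)$ while doing
so.

\medskip
\noindent\emph{Step 1. We may assume that $F$ vanishes whenever some $y_j$ equals
$a$.}

There is nothing to do for $p=0$. For $p\ge1$ let $F'=F|_{y_p=a}$. This tensor
inherits (a), (b) and (c). It vanishes at $x_i=a$ by Lemma \ref{l-zeros}, and at
$y_j=a$ because $F$ is alternating. By \eqref{e-sub},
\[
  F'\in K_{p-1,d}(L(-a)).
\]
Since $p-1\le(n-1)-2d$, this space is spanned by tensors
\[
  \Phi'=\Phi(u_1,\dots,u_{d+p-1};v_1,\dots,v_d;s),\qquad
  u_i\in H^0(N(-a)),\quad v_j,s\in H^0(M).
\]
Those with $s(a)\ne0$ already span it, because such $s$ are dense in $H^0(M)$ and
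$\Phi'$ depends continuously on $s$. Now append $u$ to the $u_i$. For $y_p=a$ the
last column of the first bracket has $u(a)$ as its only nonzero entry, so
\[
  \Phi(u_1,\dots,u_{d+p-1},u;v_1,\dots,v_d;s)\big|_{y_p=a}=(us)(a)\cdot\Phi' .
\]
Hence some linear combination of elementary tensors restricts to $F'$, and we
subtract it from $F$.

\medskip
\noindent\emph{Step 2. We may assume that $F$ also vanishes whenever some $x_i$
equals $a$.}

Let $F''=F|_{x_d=a}$. This tensor inherits (a) and (b), and by Lemma
\ref{l-zeros} it vanishes on $2a$ in each of $x_1,\dots,x_{d-1}$. If $p\ge1$, put
$x_d=a$ in (c). The term with $i=d$ is zero by Step 1, and we obtain
\begin{multline*}
  F''(x_1,\dots,x_{d-1};x_0,y_2,\dots,y_p)\\
  =-\sum_{i=1}^{d-1}F''(x_0,\dots,\widehat{x_i},\dots,x_{d-1};x_i,y_2,\dots,y_p).
\end{multline*}
This is condition (c) for $F''$. Moreover the right hand side vanishes on $2a$ in
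the variable $x_0$. So $F''$ vanishes on $2a$ in $y_1$, and hence in every $y_j$.
By \eqref{e-sub},
\[
  F''\in K_{p,d-1}(L(-2a)).
\]
We have $p\le(n-2)-2(d-1)$, so the induction hypothesis applies again. Every line
bundle of degree $d-1$ has the form $M(-a)$, and $L(-2a)=M(-a)\otimes N(-a)$.
Thus $K_{p,d-1}(L(-2a))$ is spanned by tensors
\[
  \Phi''=\Phi(u_1,\dots,u_{d+p-1};v_1,\dots,v_{d-1};s)
\]
with $u_i\in H^0(N(-a))$ and $v_j,s\in H^0(M(-a))$. Append $u$ to the $u_i$ and
$v$ to the $v_j$, noting that $v_1,\dots,v_{d-1},v$ is a basis of $H^0(M)$.
Expanding both brackets along the column of $x_d$ gives
\[
  \Phi(u_1,\dots,u_{d+p-1},u;v_1,\dots,v_{d-1},v;s)\big|_{x_d=a}
  =(-1)^p(uv)(a)\cdot\Phi'' .
\]
Hence some linear combination of these elementary tensors restricts to $F''$, and
we subtract it from $F$. They all vanish at $y_j=a$ because $s(a)=0$, so the
conclusion of Step 1 is preserved.

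\medskip
\noindent\emph{Step 3.} Now $F$ vanishes at $a$ in every variable, so
$F\in K_{p,d}(L(-a))$. If $p=n-2d$, this space is zero by Lemma
\ref{l-vanishing}. If $p<n-2d$, it is spanned by elementary tensors for $L(-a)$
by induction. These are also elementary for $L$, since
$H^0(N(-a))\subset H^0(N)$.
\end{proof}

\begin{thm}[Graf v.~Bothmer--Hulek]\label{t-main}
Let $E\subset\PP^{n-1}$ be an elliptic normal curve and let $2\le d\le n/2$. For
every $p\ge0$ the scrollar syzygies span $K_p(\Sec_{d-1})$.
\end{thm}

\begin{proof}
By Lemma \ref{l-scrollar} this space is $K_{p,d}(L)$ and its elementary tensors
are scrollar. Apply Proposition \ref{p-main} if $p\le n-2d$, and Lemma
\ref{l-vanishing} otherwise.
\end{proof}

The proof uses only a few of the scrolls, and it does not matter which.

\begin{cor}
In the situation of Theorem \ref{t-main}, let $M_1,\dots,M_{p+3}$ be pairwise
non-isomorphic line bundles of degree $d$. Then
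$K_p(\Sec_{d-1})=\sum_iK_p(X_{M_i})$.
\end{cor}

\begin{proof}
We check that Proposition \ref{p-main} remains true when $M$ is confined to any
set of at least $p+3$ isomorphism classes. Steps 1 and 3 apply the induction
hypothesis to the same set, and Step 2 applies it to the set of the $M(-a)$. For
$d=1$ we are given $p+3$ distinct points. Their sum $B$ satisfies
$h^0(L(-B))\le n-p-2$, so $p+2$ of them are independent in $V^*$. Take these as
$b_1,\dots,b_{p+2}$. Every $[e_{i_0},\dots,e_{i_p}]$ then omits an index
$k\le p+2$.
\end{proof}

\begin{rem}
Let $d\ge2$ and $0\le p\le n-2d$. Step 1 maps $K_{p,d}(L)$ onto
$K_{p-1,d}(L(-a))$, and Step 2 maps the kernel onto $K_{p,d-1}(L(-2a))$. The
kernel of this second map is $K_{p,d}(L(-a))$. With $K_{-1,d}=0$ we obtain the
Betti numbers of the linear strand from
\[
  \dim K_{p,d}(L)=\dim K_{p-1,d}(L(-a))+\dim K_{p,d-1}(L(-2a))
  +\dim K_{p,d}(L(-a)).
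\]
These numbers are known \cite{BH,Fi,CK}. We have neither used nor reproved the
description of the rest of the resolution given there.
\end{rem}

\begin{example}
Let $d=2$ and list the dimensions for $p=0,\dots,n-4$. For $n=4$ there are two
quadrics. For $n=5$ and $n=6$ the three steps contribute
\[
  (0,2)+(3,3)+(2,0)=(5,5),\qquad (0,5,5)+(4,6,4)+(5,5,0)=(9,16,9).
\]
\end{example}

\section{The geometric syzygy conjecture for bielliptic canonical curves}
\label{s-bielliptic}

Let $C\subset\PP^{g-1}$ be a canonical curve of genus $g\ge5$ with a double cover
$\pi\colon C\to E$. This includes all bielliptic curves of Clifford index at
least two. As for any double cover, $\pi_*\sO_C=\sO_E\oplus L^{-1}$ for a line
bundle $L$, and here $\omega_C=\pi^*L$. So $L$ has degree $n=g-1$ and
\[
  W:=H^0(\omega_C)=V\oplus\CC t,
\]
where $t^2$ is the pullback of an equation $b\in H^0(L^2)$ of the branch divisor.
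In its natural action on $\pi^*L$, the covering involution fixes $V$ and sends
$t$ to $-t$. Let $J\subset\Sym^2V$ be the space of quadrics containing
$E\subset\PP^{n-1}$. We begin with the quadrics through $C$.

\begin{lem}\label{l-quadric}
There is a $q\in\Sym^2V$ of rank at most three such that $Q=t^2-q$ vanishes on
$C$. Moreover $(I_C)_2=J\oplus\CC Q$.
\end{lem}

\begin{proof}
The quadrics of rank at most three form an irreducible cone $Z\subset\Sym^2V$ of
dimension $3n-3$. Since $h^0(L^2)=2n$, the condition $q|_E\in\CC b$ amounts to at
most $2n-1$ homogeneous linear equations. It defines a cone $Z'\subset Z$ of
dimension at least $n-2$.

A nonzero $q\in Z\cap J$ has rank three. By Lemma \ref{l-rank} in the appendix
it has the form $(wv_1^2)(wv_2^2)-(wv_1v_2)^2$, where $v_1,v_2$ are independent
sections of a line bundle $M$ of some degree $k$, and $w$ is a section of
$L\otimes M^{-2}$. A change of basis in $\langle v_1,v_2\rangle$ only rescales
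$q$. So up to a scalar $q$ is determined by the divisor $D$ of $w$, by the choice
of $M$ among the four square roots of $L(-D)$, and by the pencil
$\langle v_1,v_2\rangle\subset H^0(M)$. Therefore
\[
  \dim(Z\cap J)\le1+(n-2k)+2(k-2)=n-3 .
\]
Hence there is a $q\in Z'\setminus J$, and we scale it so that $q|_E=b$. Then $Q$
vanishes on $C$.

Modulo $Q$, any quadric through $C$ has the form $t\ell+q'$ with $\ell\in V$ and
$q'\in\Sym^2V$. On $C$ the two summands lie in different eigenspaces of the
involution, so both vanish there. Thus $\ell=0$ and $q'\in J$.
\end{proof}

\begin{lem}\label{l-cone}
For $p\ge1$ we have $K_p(C)=K_p(E)$ inside $\Sym^2W\otimes\Lambda^pW$.
\end{lem}

\begin{proof}
The inclusion $\supset$ is clear from \eqref{e-koszul}. Write $\gamma\in K_p(C)$
as $Q\otimes\alpha+\gamma'$ with $\alpha\in\Lambda^pW$ and
$\gamma'\in J\otimes\Lambda^pW$. Then $Q\cdot\delta(1\otimes\alpha)=-\delta\gamma'$.
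The polynomial coefficients on the right have degree at most one in $t$, whereas
$Q$ has degree two. So $\delta(1\otimes\alpha)=0$, and since $p\ge1$ this gives
$\alpha=0$.

Now write $\gamma=\gamma_0+t\wedge\gamma_1$ with
$\gamma_i\in J\otimes\Lambda^{p-i}V$. In
$0=\delta\gamma=\delta\gamma_0+t\gamma_1-t\wedge\delta\gamma_1$ only the
polynomial coefficients of the middle term involve $t$. Hence $\gamma_1=0$ and
$\gamma\in K_p(E)$.
\end{proof}

\begin{cor}[Graf v.~Bothmer--Hulek]
For every $p\ge0$ the geometric syzygies span $K_p(C)$. For $p\ge1$ the scrollar
syzygies of the pencils $\pi^*M$ with $\deg M=2$ are enough.
\end{cor}

\begin{proof}
If $\deg M=2$, then $h^0(\pi^*M)=h^0(M)+h^0(M\otimes L^{-1})=2$, and the matrix
of $M$ is a submatrix of the matrix of $\pi^*M$. So the syzygies of $X_M$ are
scrollar syzygies of $C$. They span $K_p(E)$ by Theorem \ref{t-main} with $d=2$,
and Lemma \ref{l-cone} settles the case $p\ge1$. For $p=0$ only the quadric $Q$
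of Lemma \ref{l-quadric} remains. It has rank at most four, so it is geometric by
Lemma \ref{l-rank}.
\end{proof}

\section{Appendix}

For completeness we prove the classical description of quadrics of small rank.

\begin{lem}\label{l-rank}
Let a smooth irreducible curve be embedded by the sections of a line bundle $L$,
and let $q\ne0$ be a quadric of rank at most four containing it. Then there are a
line bundle $M$, independent sections $v_1,v_2$ of $M$ and sections $u_1,u_2$ of
$L\otimes M^{-1}$ such that $q=\det(u_iv_j)$. If $q$ has rank three, one can take
$u_i=wv_i$ for a section $w$ of $L\otimes M^{-2}$.
\end{lem}

\begin{proof}
The curve lies in no hyperplane, so $q$ has rank three or four. Write
$q=\ell_{11}\ell_{22}-\ell_{12}\ell_{21}$ with linear forms $\ell_{ij}$, where
$\ell_{11},\ell_{12}$ are independent and where $\ell_{12}=\ell_{21}$ if the rank
is three. Splitting off the common zeros of $\ell_{11}$ and $\ell_{12}$ gives
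$\ell_{1j}=u_1v_j$, where $v_1,v_2$ are sections of a line bundle $M$ with no
common zero. On the curve we then have $v_1\ell_{22}=v_2\ell_{21}$, and so
$\ell_{2j}=u_2v_j$ for some $u_2$. If $\ell_{12}=\ell_{21}$, then
$u_1v_2=u_2v_1$, which in the same way gives $u_i=wv_i$.
\end{proof}

\end{document}
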